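# Capacity-Achieving Private Information Retrieval from Storage Constrained Servers with Constant Access Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how much data the servers of a Private Information Retrieval (PIR) system must read. A user retrieves one of $K$ long files from $N$ servers, each of which stores the equivalent of $\mu K$ files. The access complexity is the number of stored symbols read per symbol retrieved. In known capacity-achieving schemes with fixed $N$ and $\mu$, it grows linearly with $K$. We show that it can be independent of $K$: for any $\rho>1$, every linear PIR scheme can be implemented so that each server stores at most $\rho$ times as much as before and reads at most $\frac{\rho}{\rho-1}$ times what it sends. We also prove a converse that allows nonlinear codes and adaptive reading. As $K\to\infty$, the optimal access complexity at capacity is exactly $\frac{N}{N-1}\cdot\frac{\mu}{\mu-1}$, and for two servers the tradeoff among storage, download and access is determined completely. Without a constraint on the download, bounded access is possible if and only if $\mu>\frac1{N-1}$, and its optimal value is determined within a factor of $4$. Finally, sub-packetization $2^{O(K\log^4K)}$ suffices to approach these values. For three servers, sub-packetization $2^{K^{o(1)}}$ gives bounded access together with $K^{\varepsilon}$ field operations per retrieved symbol.

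**Index Terms.** Private information retrieval, storage constrained servers, access complexity, capacity-achieving, placement delivery array, sub-packetization.

## I. Introduction

A storage system that serves a file normally learns which file was requested. Private Information Retrieval (PIR), introduced by Chor *et al.* [1], removes this leak. A user queries $N$ non-colluding servers and recovers one of $K$ files, while the query seen by any single server is independent of the index of that file.

When the files are long, a scheme is judged by its *rate*, the number of symbols retrieved per symbol downloaded. Shah *et al.* [2] attained rate $1-\frac1N$ with replicated storage. Sun and Jafar [3] proved that the capacity is $(1+\frac1N+\dots+\frac1{N^{K-1}})^{-1}$, which tends to $1-\frac1N$. Later work took the cost of storage into account. The capacity is known for MDS-coded storage [4] and for uncoded Storage Constrained PIR (SC-PIR) [5], and bounds for unrestricted storage codes appear in [6]. Zhu, Yan, Tang and Miao [7] addressed the implementation cost of capacity-achieving SC-PIR by making its *sub-packetization*, the number of packets per file, independent of $K$.

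One cost of these schemes still grows with the library: a server reads an amount of data proportional to $K$ in order to send a bounded amount. Zhang, Yaakobi, Etzion and Schwartz [8] called the amount read the *access complexity*, and posed the problem of characterizing the tradeoff among storage, rate and access. Their covering-code method (see [9] for real-valued analogues) saves a constant factor. For example, with two servers that each store twice the library, each server reads about $0.22K$ files. A server can instead precompute every answer, but at capacity this takes storage exponential in $K$ [10]. The schemes of [11] read little at each server, but their number of servers grows with $K$.

For one-bit files, the question is known as PIR with preprocessing [12]. There, Henzinger and Ragavan [13] use two servers with storage overhead $O(\sqrt{\log K})$ and $O(K^{0.82})$ reads; see also their subsequent work [14]. For one-bit files, the argument of Katz and Trevisan [15] rules out constant storage overhead together with a constant number of reads. Running such a scheme bit by bit therefore cannot make both costs independent of $K$. To our knowledge, no scheme with a fixed number of servers was known to do so at any file length.

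In this paper, we show that both costs can be constant for long files, and we study the best constants. Let each server store the equivalent of $\mu K$ files, and let $D$ and $T$ be the total download and the total access per retrieved symbol. The contributions are as follows.

1. We prove lower bounds on $T$ that hold for arbitrary storage codes, arbitrary answer functions and adaptive reading (Theorem 1).
2. We transform any linear scheme so that its storage grows by a factor of at most $\rho>1$ and each server reads at most $\frac{\rho}{\rho-1}$ times what it sends (Theorem 2). In the two-server example above, each server then reads the equivalent of **two** files, for every $K$.
3. For every $N$, the optimal access complexity at capacity is $\frac{N}{N-1}\cdot\frac{\mu}{\mu-1}$ as $K\to\infty$ (Theorem 3). For $N=2$, the achievable triples $(\mu,D,T)$ are exactly those with $\mu>1$, $D\ge2$ and $T\ge\frac{2\mu}{\mu-1}$ (Theorem 4).
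4. For every $N$, bounded access is possible if and only if $\mu>\frac1{N-1}$. Its optimal value is then determined within a factor of $4$ (Theorem 5).
5. We reduce the sub-packetization to $2^{O(K\log^4K)}$ with an arbitrarily small loss in access (Corollary 3). For three servers, we also reduce the arithmetic to $K^\varepsilon$ operations per retrieved symbol (Theorem 7).

The constructions rest on one observation: the broadcast message of a coded caching scheme [16], [17], computed for one virtual user per possible query, can be stored as the redundancy of a server. The fact that coded caching can deliver linear functions is due to Wan *et al.* [18], and virtual users appear in demand-private caching [19]. The resulting parities resemble those of zigzag and piggybacking codes [20], [21]. Section VI adapts the construction of Ruzsa–Szemerédi graphs from nearly orthogonal vectors [22], [23]; such graphs were linked to caching in [24]. The converse grows a set of low entropy by repeatedly adding recovery sets, an idea used for locally repairable codes in [25].

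Section II gives the model and Section III the lower bounds. Section IV presents the generic construction, and Section V derives the optimality results. Section VI reduces the sub-packetization, and Section VII concludes.

We use the following notation.

- $[a:b]$ is the set $\{a,a+1,\dots,b\}$, and $A_{\mathcal J}=(A_n)_{n\in\mathcal J}$.
- $\langle\cdot,\cdot\rangle$ is the standard inner product.
- Entropies are measured in $q$-ary units, and $\log$ has base $2$.

## II. System Model

There are $N\ge2$ servers and $K$ files $W=(W_1,\dots,W_K)$, independent and uniform on $\mathbb F_q^L$. A scheme has two phases.

**Storage Phase:** Server $n$ stores a string $Z_n$ of at most $\mu KL$ symbols of $\mathbb F_q$, called *cells*. The string may be any function of $W$. We call $\mu>0$ the *normalized storage*, and allow $\mu>1$.

**Retrieval Phase:** To retrieve $W_\theta$, the user draws queries $Q^{[\theta]}=(Q_1^{[\theta]},\dots,Q_N^{[\theta]})$ from a finite set, independently of $W$. Server $n$ reads cells one at a time. The next cell, and the decision to stop, are determined by its query and the values already read. It returns an answer $A_n^{[\theta]}$, which is a function of the query and those values. We require

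$$H\big(W_\theta\mid A^{[\theta]}_{[1:N]},Q^{[\theta]}\big)=0\quad\text{for all }\theta, \tag{1}$$

$$Q_n^{[\theta]}\text{ and }Q_n^{[\theta']}\text{ have the same distribution for all }n,\theta,\theta'. \tag{2}$$

The performance is measured by two further quantities. Neither depends on $\theta$, by (2).

1. The *download cost* is $D=\sum_nD_n$, where $D_n=H(A_n^{[\theta]}\mid Q_n^{[\theta]})/L$. The rate is $1/D$.
2. The *access complexity* is $T=\sum_nT_n$, where $T_nL$ is the expected number of cells read by server $n$.

The lower bounds below concern these average costs. The schemes in our theorems meet their stated costs in the worst case, counting actual symbols. They apply to every multiple of their file length $L$, so we also call $L$ the sub-packetization.

**Remark 1.** Suppose the query and the contents of some cells are known. The values of the other cells that the server reads, listed in order, form a prefix-free description of everything it reads. The conditional entropy of what it reads is therefore at most the expected number of these other cells. In particular, $D_n\le T_n$.

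**Definition 1 (Linear Scheme).** A scheme is *linear* if $Z_n\in\mathbb F_q^{k_n}$ and server $n$ answers each possible query $v$ with $G_{n,v}Z_n$, for an $a_n\times k_n$ matrix $G_{n,v}$ with $a_n\ge1$.

**Definition 2 (Achievable Triple).** Fix $N$. A triple $(\mu,D,T)$ of positive reals is *achievable* if, for every $\varepsilon>0$ and infinitely many $K$, some scheme has storage at most $\mu+\varepsilon$, download at most $D+\varepsilon$ and access at most $T+\varepsilon$. Here $q$ and $L$ are arbitrary. Let $T^*(\mu)$ be the infimum of $T$ over achievable triples with storage $\mu$, with $T^*(\mu)=\infty$ if there are none.

Our objective is to determine the achievable triples, especially those with $D=\frac{N}{N-1}$, which corresponds to the capacity as $K\to\infty$.

## III. A Lower Bound on Access Complexity of PIR Schemes

Fix a scheme. By *side information* we mean any finite-valued random variable $U$ jointly distributed with $W$. Put

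$$\phi(U)=\frac1K\sum_{k=1}^KH(W_k\mid U)\ \ge\ \frac1KH(W\mid U). \tag{3}$$

In this section $\theta$ is uniform on $[1:K]$, $Q=Q^{[\theta]}$, $A_n=A_n^{[\theta]}$, and $(\theta,Q)$ is independent of $(W,U)$. For a nonempty set $\mathcal J\subsetneq[1:N]$, define

$$\Gamma_{\mathcal J}(U)=\frac1{N-|\mathcal J|}\sum_{n\notin\mathcal J}I(W_\theta;A_{\mathcal J},A_n\mid U,\theta,Q).$$

This is the information about the desired file supplied by the servers in $\mathcal J$ together with one other random server.

### A. Necessary Conditions of PIR Schemes

The first lemma turns a lower bound on $\Gamma_{\mathcal J}$ into a tradeoff between the storage and the access of the servers in $\mathcal J$. Its proof is in the Appendix.

**Lemma 1.** Let $0<\lambda\le1$ and $\delta\ge0$. Suppose $\Gamma_{\mathcal J}(U)\ge\lambda\phi(U)-\delta L$ for all side information $U$. Put $s=|\mathcal J|\mu$ and $t=\sum_{n\in\mathcal J}T_n$. Then

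$$\frac{st}{\lambda s+t}\ \ge\ 1-\frac{\delta+(3T+5)K^{-1/4}}{\lambda}.$$

**Lemma 2.** For all side information $U$, the following hold.

- P1. If $|\mathcal J|=N-1$, then $\Gamma_{\mathcal J}(U)=\phi(U)$.
- P2. For each server $i$, the number $\delta_i=D-D_i-1+\frac TK$ is nonnegative, and $\Gamma_{\{i\}}(U)\ge\frac{\phi(U)}{N-1}-\delta_iL$.

*Proof.* P1 follows from (1). For P2, write $U'=(U,\theta,Q)$. Then

$$
\begin{aligned}
(N-1)\Gamma_{\{i\}}(U)
&\overset{(a)}{\ge} I(W_\theta;A_i\mid U')+\sum_{n\ne i}H(A_n\mid A_i,U')-\sum_{n\ne i}H(A_n\mid A_i,W_\theta,U')\\
&\overset{(b)}{\ge}\phi(U)-\sum_{n\ne i}H(A_n\mid A_i,W_\theta,\theta,Q).
\end{aligned}
$$

Here $(a)$ is the chain rule, keeping one of the $N-1$ copies of the first term. Step $(b)$ uses $\sum_{n\ne i}H(A_n\mid A_i,U')\ge H(W_\theta\mid A_i,U')$, which follows from (1), and the fact that conditioning reduces entropy.

For $n\ne i$, using (1) again,

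$$
\begin{aligned}
0\le H(A_n\mid A_i,W_\theta,\theta,Q)
&\le H(A_{[1:N]}\mid A_i,\theta,Q)-H(W_\theta\mid A_i,\theta,Q)\\
&\le (D-D_i-1)L+I(W_\theta;A_i\mid\theta,Q).
\end{aligned}
$$

Finally, privacy and the independence of the files give

$$I(W_\theta;A_i\mid\theta,Q)=\frac1K\sum_{k=1}^KI\big(W_k;A_i^{[1]}\mid Q_i^{[1]}\big)\le\frac1KI\big(W;A_i^{[1]}\mid Q_i^{[1]}\big)\le\frac{TL}K,$$

where the last step uses Remark 1. ∎

### B. Lower Bound on Access Complexity

**Theorem 1.** Every scheme satisfies $\frac{N-1}ND\ge1-\frac TK$, as well as

$$\frac{(N-1)\mu T}{N\mu+T}\ge1-(3T+5)K^{-1/4} \tag{4}$$

and

$$\frac{(N-1)\mu T}{N\mu+(N-1)T}\ge1-(N-1)\Big(\frac{N-1}{N}D-1+(4T+5)K^{-1/4}\Big). \tag{5}$$

*Proof.* The average of the $\delta_i$ is $\frac{N-1}ND-1+\frac TK$. It is nonnegative by P2, which gives the first claim.

For (4), let $\mathcal J$ omit a server with the largest $T_n$. Then $s=(N-1)\mu$ and $t\le\frac{N-1}NT$. Apply Lemma 1 with $\lambda=1$ and $\delta=0$, as P1 permits.

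For (5), apply Lemma 1 with $\mathcal J=\{i\}$, $\lambda=\frac1{N-1}$ and $\delta=\delta_i$. Average over $i$, using the concavity of $t\mapsto\frac{\mu t}{\lambda\mu+t}$ and the bound $T/K\le TK^{-1/4}$. ∎

These inequalities remain true when $\mu,D,T$ are replaced by upper bounds. Letting $K\to\infty$ and then $\varepsilon\to0$ in Definition 2 gives the following.

**Corollary 1.** Every achievable triple satisfies

$$D\ge\frac N{N-1}\qquad\text{and}\qquad\frac1\mu+\frac NT\le N-1.$$

If $D=\frac N{N-1}$, it also satisfies $\frac1\mu+\frac{N}{(N-1)T}\le1$.

## IV. A Generic Construction with Constant Access Complexity

### A. Storage Codes from Placement Delivery Arrays

**Definition 3 (Placement Delivery Array [17]).** A *placement delivery array* (PDA) $[p_{y,v}]$ has $F$ rows and a finite set $\mathcal V$ of columns. Each entry is either $*$ or an element of a set of $RF$ *labels*, and the following hold.

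- C1. Every column contains $\gamma F$ stars.
- C2. If two distinct positions $(y,v)$ and $(y',u)$ carry the same label, then $p_{y',v}=p_{y,u}=*$.

We call $\gamma$ the *star ratio* and $R$ the *load*. Unused labels are permitted.

For every finite $\mathcal V$ and integer $r\ge1$, there is a PDA with

$$\gamma=\frac1r,\qquad R=r-1,\qquad F=r^{|\mathcal V|}. \tag{6}$$

This is essentially the construction of [17]. The rows are the vectors $y\in[0:r-1]^{\mathcal V}$. Put $p_{y,v}=*$ if $y_v=0$. Otherwise put $p_{y,v}=(z,y_v)$, where $z$ is $y$ with coordinate $v$ set to zero. A label and a column determine the row. Hence two distinct positions $(y,v)$ and $(y',u)$ with the label $(z,j)$ have $u\ne v$. It follows that $y'_v=z_v=0$ and $y_u=z_u=0$, which is C2.

Neither $\gamma$ nor $R$ in (6) depends on the number of columns. We can therefore afford one column for every query that a server might receive.

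Let $\{G_v\}_{v\in\mathcal V}$ be $a\times k$ matrices. Let the data consist of one vector $X(y)\in\mathbb F_q^k$ for each row $y$ of a PDA. Store the data and, for each label $\ell$, the *parity*

$$P(\ell)=\sum_{(y,u):\,p_{y,u}=\ell}G_uX(y)\ \in\mathbb F_q^a. \tag{7}$$

**Lemma 3.** For every $v$, all $F$ vectors $G_vX(y)$ are determined by the vectors $X(y)$ with $p_{y,v}=*$ and the parities whose labels occur in column $v$.

Moreover, let $\rho>1$, $\varepsilon\ge0$ and $r=1+\lfloor(\rho-1)k/a\rfloor$. If $R\le r-1$ and $\gamma\le(1+\varepsilon)/r$, then the parities occupy at most $(\rho-1)kF$ cells, and each $v$ requires reading at most $(1+\varepsilon)\frac{\rho}{\rho-1}aF$ cells.

*Proof.* If $p_{y,v}=*$, compute $G_vX(y)$ directly. If $p_{y,v}=\ell$, then $G_vX(y)$ is one term of (7). By C2, every other term involves a row that is starred in column $v$, so it can be computed and subtracted.

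The parities occupy $aRF\le(\rho-1)kF$ cells. Since $r\ge(\rho-1)k/a$, the number of cells read is at most

$$(\gamma k+a)F\le\Big(\frac{1+\varepsilon}{\rho-1}+1\Big)aF\le(1+\varepsilon)\frac{\rho}{\rho-1}aF.\qquad∎$$

**Example 1.** The PDA

$$\begin{bmatrix}*&1&2\\1&*&3\\2&3&*\end{bmatrix}$$

gives $P(1)=G_2X(1)+G_1X(2)$, $P(2)=G_3X(1)+G_1X(3)$ and $P(3)=G_3X(2)+G_2X(3)$. To apply $G_1$ to all three data vectors, it suffices to read $X(1)$, $P(1)$ and $P(2)$.

### B. Transformation of Linear PIR Schemes

**Theorem 2.** Consider any linear scheme with file length $L$, and let $\rho>1$. For some integer $F$, there is a scheme with file length $FL$ and the same queries in which server $n$ stores at most $\rho k_nF$ cells, sends $a_nF$ symbols, and reads at most $\frac{\rho}{\rho-1}a_nF$ cells on every query.

*Proof.* For server $n$, take the matrices $G_{n,v}$ and the PDA (6), with $r$ as in Lemma 3. Let $F$ be a common multiple of the numbers of rows of these $N$ arrays.

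Split each file into $F$ parts and run the given scheme on every part, using the same queries. Server $n$ now holds $F$ vectors of length $k_n$ and must apply one matrix $G_{n,v}$ to all of them. It groups the vectors into blocks matching its PDA and applies Lemma 3, with $\varepsilon=0$, to each block. The queries and the answers on each part are unchanged, so (1) and (2) hold. ∎

Since the queries are unchanged, any protection against colluding servers is preserved as well.

For $M\in[2:N]$, the SC-PIR scheme of [5] is linear and has normalized storage $M/N$. Its download cost is $1+\frac1M+\dots+\frac1{M^{K-1}}<\frac M{M-1}$, the reciprocal of the SC-PIR capacity.

**Corollary 2.** For every $K$, $M\in[2:N]$ and $\rho>1$, the SC-PIR capacity for uncoded storage $M/N$ can be attained with $T\le\frac M{M-1}\cdot\frac\rho{\rho-1}$, by adding parities of normalized size at most $(\rho-1)M/N$ at each server.

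## V. PIR Schemes with Optimal Access Complexity

### A. Capacity-Achieving Schemes

**Theorem 3.** For every $N\ge2$, the triple $(\mu,\frac N{N-1},T)$ is achievable if and only if

$$\mu>1\qquad\text{and}\qquad T\ge\frac{N}{N-1}\cdot\frac{\mu}{\mu-1}.$$

For each $\mu>1$, schemes meeting these costs exist for every $K$ and $q$.

*Proof.* Necessity is the last statement of Corollary 1.

For sufficiency, use the following form of the scheme of [2]. Let $L=N-1$, and let every server store the vector $X\in\mathbb F_q^{K(N-1)}$ of all file symbols. The user draws $v$ uniformly from $\{0,1\}^{K(N-1)}$ and sends it to server $N$. Server $n<N$ receives $v$ with the bit for symbol $n$ of $W_\theta$ flipped. Each server returns the inner product of its query with $X$.

Every query is uniform, and $A_n-A_N$ is symbol $n$ of $W_\theta$ up to a known sign. The scheme is linear, with storage $1$ and download $\frac N{N-1}$. Apply Theorem 2 with $\rho=\mu$. ∎

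By Corollary 2 with $M=N$, the same access complexity is also compatible with the exact capacity for each finite $K$.

For two servers, a larger download does not reduce the access.

**Theorem 4.** For $N=2$, the triple $(\mu,D,T)$ is achievable if and only if

$$\mu>1,\qquad D\ge2,\qquad T\ge\frac{2\mu}{\mu-1}.$$

*Proof.* Corollary 1 gives $D\ge2$ and $\frac1\mu+\frac2T\le1$. Theorem 3 attains both bounds simultaneously. ∎

**Remark 2.** Suppose the servers cannot compute and only return stored cells. Then the number of symbols downloaded equals the number read, and the user performs the subtraction in Lemma 3. By Theorem 4, the capacity of two such servers tends to $\frac12(1-\frac1\mu)$ as $K\to\infty$, for every $\mu>1$.

### B. Schemes for Arbitrary Storage

**Theorem 5.** Let $N\ge2$ and $\sigma=(N-1)\mu$. If $\sigma\le1$, then $T^*(\mu)=\infty$. If $\sigma>1$, then

$$\frac N{N-1}\cdot\frac{\sigma}{\sigma-1}\ \le\ T^*(\mu)\ \le\ \frac{2(\sigma+1)}{\sigma-1}.$$

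The ratio of the two bounds is less than $4$. The upper bound is met for every $K$ and $q$ by servers that only return stored cells.

*Proof.* The first claim and the lower bound restate Corollary 1. The ratio is $\frac{2(N-1)(\sigma+1)}{N\sigma}<4$.

For the upper bound, we emulate two servers by means of a single parity check, as in [26]. Put $\rho=(\sigma+1)/2$. Split each file into rows of $N-1$ symbols. For $n<N$, let $X_n(y)\in\mathbb F_q^K$ collect symbol $n$ of row $y$ of all files, and put $X_N(y)=-\sum_{n<N}X_n(y)$. The number of rows is chosen to be divisible as required below.

*Storage.* Server $n$ stores three things.

1. The vectors $X_n(y)$, which take $K$ cells per row.
2. *Local parities*, given by Lemma 3 and (6) for the data $X_n(y)$ and the maps $X_n\mapsto\langle v,X_n\rangle$ with $v\in\{0,1\}^K$. They take at most $(\rho-1)K$ cells per row.
3. A share of the *global parities*. These are given by Lemma 3 and (6) for the data $X(y)=(X_1(y),\dots,X_{N-1}(y))$ and the maps $X\mapsto\langle v,X_i\rangle$, indexed by $(i,v)\in[1:N-1]\times\{0,1\}^K$. Group the blocks of rows $N-1$ at a time. If the blocks in a group have parity vectors $P^{(1)},\dots,P^{(N-1)}$, put $P^{(N)}=-\sum_{n<N}P^{(n)}$. Server $n$ stores $P^{(n)}$, which takes at most $(\rho-1)K$ cells per row of the group.

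The total is at most $(2\rho-1)K=\mu K(N-1)$ cells per row, as required.

*Retrieval.* For each $i\in[1:N-1]$, the user draws an independent uniform $v_i\in\{0,1\}^K$, and lets $v_i'$ be $v_i$ with bit $\theta$ flipped. Server $i$ receives $v_i$ and all other servers receive $v_i'$. Every server thus sees $N-1$ independent uniform vectors, so (2) holds.

Server $i$ returns the cells that determine all $\langle v_i,X_i(y)\rangle$ through its local parities. Each server $n\ne i$ returns $X_n(y)$ for the rows starred in column $(i,v_i')$ of the global PDA, and the entries of $P^{(n)}$ whose labels occur in that column.

Any $N-1$ of $N$ vectors with sum zero determine the remaining one. Hence the servers other than $i$ supply what Lemma 3 requires for every block, using the same number of cells. The user obtains all $\langle v_i',X_i(y)\rangle$, and a subtraction gives symbol $i$ of every row of $W_\theta$.

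Each retrieved symbol costs at most $\frac{2\rho}{\rho-1}=\frac{2(\sigma+1)}{\sigma-1}$ reads. ∎

## VI. PIR Schemes with Lower Sub-packetization

The schemes above have $2^{\Theta(K)}$ queries, so (6) makes their sub-packetization doubly exponential in $K$. We now remove one exponential. Instead of giving each column its own coordinate, we give it a direction that is nearly orthogonal to the other directions.

### A. Improved Construction of Placement Delivery Arrays

Let $V=|\mathcal V|\ge2$, let $0<\eta\le1$, and let $r_1,\dots,r_b\ge2$ be integers. Choose integers

$$h\ge\frac4\eta\sum_{i=1}^br_i,\qquad\Delta\ge4h\ln V,\qquad d=h\Delta. \tag{8}$$

There are vectors $\xi_v\in\{\pm1\}^d$, for $v\in\mathcal V$, such that

$$|\langle\xi_u,\xi_v\rangle|\le\Delta\quad\text{whenever }u\ne v. \tag{9}$$

Indeed, choose them uniformly and independently. By Hoeffding's inequality, a given pair violates (9) with probability at most $2e^{-\Delta^2/(2d)}\le2V^{-2}$, and there are fewer than $V^2/2$ pairs.

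The rows of the array are the tuples $y=(y_1,\dots,y_b)$ with $y_i\in\mathbb Z_{r_id}^d$. Let

$$I_i=[-r_i\Delta:d-1+r_i\Delta].$$

By (8), $|I_i|\le\frac32d$, so $I_i$ can be regarded as a subset of $\mathbb Z_{r_id}$. For $j=(j_1,\dots,j_b)$, write $j\xi_v=(j_1\xi_v,\dots,j_b\xi_v)$. Define the entries as follows.

- If $\langle\xi_v,y_i\rangle\in I_i$ for all $i$, put $p_{y,v}=*$.
- Otherwise, let $j_i\in[0:r_i-1]$ be the unique integer with $\langle\xi_v,y_i\rangle-j_id\in[0:d-1]$ modulo $r_id$. Put $p_{y,v}=(y-j\xi_v,\ j)$.

**Lemma 4.** This array is a PDA with $R=\prod_ir_i-1$ and $\gamma\le(1+\eta)/\prod_ir_i$.

*Proof.* A non-star entry has $j\ne0$, so $(\prod_ir_i-1)F$ labels suffice.

For a uniform row, the values $\langle\xi_v,y_i\rangle$ are independent and uniform on $\mathbb Z_{r_id}$. Every column therefore has star ratio

$$\gamma=\prod_i\frac{1+2r_i/h}{r_i}\le\frac{e^{\eta/2}}{\prod_ir_i}\le\frac{1+\eta}{\prod_ir_i}.$$

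Suppose the label $(z,j)$ occurs in column $v$. Since $\langle\xi_v,\xi_v\rangle=d$, we have $\langle\xi_v,z_i\rangle\in[0:d-1]$ for all $i$. By (9), it follows that

$$p_{z+j\xi_u,\,v}=*\quad\text{for every }u\ne v. \tag{10}$$

In any column $u$, the label $(z,j)$ can occur only in row $z+j\xi_u$. Hence (10) implies C2. ∎

**Theorem 6.** For every $0<\varepsilon\le1$ and all integers $r,V\ge2$, there is a PDA with $V$ columns, $R\le r-1$, $\gamma\le(1+\varepsilon)/r$ and

$$\log F=O_\varepsilon\big(\log^3r\cdot\log V\cdot\log\log(rV)\big).$$

*Proof.* Put $\eta=\varepsilon/3$ and $g=\lceil1/\eta\rceil$. If $r<2g$, take $b=1$ and $r_1=r$. Otherwise, choose $b$ with $g\le r/2^{b-1}<2g$, and take $r_1=\lfloor r/2^{b-1}\rfloor$ and $r_2=\dots=r_b=2$.

In both cases, $r/(1+\eta)\le\prod_ir_i\le r$. Lemma 4 gives $R\le r-1$ and $\gamma\le(1+\eta)^2/r\le(1+\varepsilon)/r$. The smallest choices in (8) have $h=O_\varepsilon(\log r)$ and $d=O_\varepsilon(\log^2r\cdot\log V)$. Finally, $\log F=d\sum_i\log(r_id)$ and $b\le\log r$. ∎

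In the proofs of Theorems 3 and 5, both $r$ and $\log V$ are $O(K)$. Replacing (6) by Theorem 6 gives the following.

**Corollary 3.** Fix $N$, $\mu$ and $\varepsilon>0$. The schemes of Theorems 3–5 can be realized with the same storage and with sub-packetization $2^{O(K\log^4K)}$, at the cost of a factor $1+\varepsilon$ in the access bound. The download in Theorems 3 and 4 is unchanged.

**Remark 3.** The same applies to Corollary 2 if one starts from the SC-PIR scheme of [7] with equal-size packets. For each group of $M$ servers to which it belongs, a server in that scheme receives one of $M^K$ queries. Each query asks for one linear combination of $K(M-1)$ packets, or for nothing. Lemma 3 is applied to each group separately.

### B. Reducing the Arithmetic for Three Servers

Access complexity does not count the arithmetic in Lemma 3, which is large if performed term by term. We show that it can also be made small. We use two published results.

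- F1 (Efremenko [27]). Over $\mathbb F_{512}$, there is a linear three-server scheme with $L=1$, $k_n=K$ and $a_n=1$, in which each server has at most $\exp(\exp(O(\sqrt{\log K\log\log K})))$ possible queries.
- F2 (Lotti and Romani [28]). For every $\varepsilon>0$, there is an integer $c$ such that a $\kappa\times\kappa$ matrix and a $\kappa\times\kappa^c$ matrix can be multiplied with $O(\kappa^{c+1+\varepsilon})$ arithmetic operations. This holds over $\mathbb F_2$, and hence over its extensions.

**Theorem 7.** Fix $\mu>1$ and $\varepsilon>0$. For all large $K$, there is a three-server scheme over $\mathbb F_{512}$ with storage $\mu$, download $D\le3$, access $T\le3+\frac{18}{\mu-1}$ and sub-packetization $L=2^{K^{o(1)}}$. For each query, the answer is computed from the cells read by a straight-line program of at most $K^\varepsilon L$ field operations.

*Proof.* Start from F1, and let $G_v$ be the row vector for query $v$ at a given server. Let $r=3^b$ be the largest power of $3$ not exceeding $(\mu-1)K$. Use Lemma 4 with $\eta=1$, all $r_i=3$, and the smallest odd $h$ and $\Delta$ allowed by (8). Then $\gamma K\le6/(\mu-1)$, $b\le d=K^{o(1)}$ and $F=2^{K^{o(1)}}$.

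In place of (7), store for every row $z$ and every $j\ne0$ the sum over all columns,

$$P(z,j)=\sum_{u\in\mathcal V}G_uX(z+j\xi_u).$$

If $p_{y,v}=(z,j)$, then

$$G_vX(y)=P(z,j)-\sum_{u\ne v}G_uX(z+j\xi_u), \tag{11}$$

and the last sum involves only starred rows, by (10). Thus each server stores at most $\mu KF$ cells and reads at most $(\gamma K+1)F$. Apart from the sums in (11), the answer costs $O(F)$ operations.

To compute these sums, fix $v$ and replace the first coordinate of each $y_i$ by $\langle\xi_v,y_i\rangle$. This is an invertible linear change of coordinates. The starred rows become $(I\times\mathbb Z_{3d}^{d-1})^b$, where $I=[-3\Delta:d-1+3\Delta]$. Reading $I$ modulo $|I|$ identifies them with the abelian group

$$\mathbb G=\big(\mathbb Z_{d+6\Delta}\times\mathbb Z_{3d}^{d-1}\big)^b,\qquad|\mathbb G|=\gamma F.$$

In (11), the first coordinate of $z_i$ lies in $[0:d-1]$, and adding the integer $j_i\langle\xi_v,\xi_u\rangle$ keeps it in $I$. Each shift in (11) therefore agrees with a translation of $\mathbb G$ that does not depend on $z$. Consequently, the sums are values of a convolution on $\mathbb G$ of $X$ with a kernel of $(r-1)\times K$ matrices. The kernel does not depend on the files.

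The exponent of $\mathbb G$ is odd and is $O(d^2)$. Its Fourier transform is thus defined over an extension field of degree $O(d^2)$. Performed one coordinate at a time, the transform and its inverse cost $d^{O(1)}$ base-field operations per entry. There are $(K+r)|\mathbb G|=O(F)$ entries to transform. After the transform, the convolution consists of one matrix–vector product for each element of $\mathbb G$.

Put $\kappa=\max\{K,r\}$, and take $c$ from F2 for $\varepsilon/2$. Use $\kappa^c$ copies of the scheme with the same query, so that $L=\kappa^cF$. For each element of $\mathbb G$, the products for all copies form a single matrix product. The total number of operations is at most

$$d^{O(1)}\cdot O\big(L+\kappa^{c+1+\varepsilon/2}\gamma F\big)=K^{\varepsilon/2+o(1)}L.\qquad∎$$

## VII. Conclusion

We showed that PIR servers with constant storage overhead need to read only a constant multiple of the file length, however many files they hold. As $K\to\infty$, the best constant was determined at capacity for every number of servers, and at every download cost for two servers.

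Two questions remain open. For $N\ge3$ and download above $\frac N{N-1}$, we have not determined the exact tradeoff, and Theorem 5 gives the minimum access only within a factor of $4$. In addition, the constructions need very long files. We do not know whether a fixed number of servers can achieve bounded storage overhead and bounded access with sub-packetization polynomial in $K$.

## Appendix: Proof of Lemma 1

We reveal the cells read by the servers in $\mathcal J$ during many simulated retrievals. The retrievals share a few answers from outside $\mathcal J$ and a few desired files, so these are cheap to reveal too. Each retrieval then contributes less entropy than the number of new cells it reads. Throughout, "cell" means a cell of a server in $\mathcal J$, and $m=\lceil K^{1/4}\rceil$.

### A. The Revealing Process

A *batch* is the following experiment.

1. For each $a\in[1:m]$, independently choose a uniform server $n_a\notin\mathcal J$ and a query $\widetilde Q_a$ from that server's query distribution. Reveal $n_a$, $\widetilde Q_a$ and the answer of server $n_a$.
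2. Perform rounds $b=1,\dots,m$. In round $b$, choose a fresh uniform index $\theta_b$. For each $a$, independently draw $Q^{a,b}$ from the distribution of $Q^{[\theta_b]}$ conditioned on component $n_a$ being $\widetilde Q_a$. Reveal $\theta_b$, these queries, the file $W_{\theta_b}$, and for each $a$ the values $Y^{a,b}$ read by the servers in $\mathcal J$ on query $Q^{a,b}$.

By (2), the conditioning is well defined. Moreover, given $\theta_b$ and $n_1,\dots,n_m$, the tuples $Q^{1,b},\dots,Q^{m,b}$ are independent, and each has the distribution of $Q^{[\theta_b]}$.

Run batches $j=0,1,2,\dots$ on the same files, with independent random choices. Let $U_j$ be everything revealed before batch $j$. Put $u_j=H(W\mid U_j)$ and $\phi_j=\phi(U_j)$. Then $u_0=KL$, and $\phi_j$ is nonincreasing with $\phi_0=L$.

Call a read *charged* if its cell was not read in an earlier batch or in an earlier round of the same batch. Let $\nu_j$ be the expected number of charged reads in batch $j$.

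### B. Entropy Revealed in One Batch

Fix batch $j$. By Remark 1, step 1 reduces the conditional entropy of $W$ by at most $mTL$.

Let $E_b$ be everything revealed before round $b$, and let $E_b'=(E_b,\theta_b,Q^{1,b},\dots,Q^{m,b})$. The added choices are independent of $W$ given $E_b$. Round $b$ therefore reduces the conditional entropy of $W$ by

$$H(W_{\theta_b},Y^{1,b},\dots,Y^{m,b}\mid E_b')\le L+\sum_{a=1}^m\Big(H(Y^{a,b}\mid E_b')-I(W_{\theta_b};Y^{a,b}\mid E_b')\Big). \tag{12}$$

The variable $E_b'$ determines the locations and contents of all cells read earlier. By Remark 1,

$$\sum_{a,b}H(Y^{a,b}\mid E_b')\le\nu_j. \tag{13}$$

We next bound the mutual information in (12). Since $\theta_b$ is fresh,

$$H(W_{\theta_b}\mid E_b')=\phi(E_b)\ge\phi_{j+1}.$$

The pair $(E_b',Y^{a,b})$ determines $U_j$, $n_a$, $\theta_b$, $Q^{a,b}$, and the answers to $Q^{a,b}$ of the servers in $\mathcal J\cup\{n_a\}$. The triple $(n_a,\theta_b,Q^{a,b})$ is independent of $(W,U_j)$. It consists of a uniform server outside $\mathcal J$ and an independent copy of $(\theta,Q)$. The hypothesis of the lemma thus gives

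$$H(W_{\theta_b}\mid E_b',Y^{a,b})\le\phi_j-\Gamma_{\mathcal J}(U_j)\le(1-\lambda)\phi_j+\delta L.$$

Subtracting and using (3), we obtain

$$I(W_{\theta_b};Y^{a,b}\mid E_b')\ge\frac{\lambda u_j}K-\delta L-(\phi_j-\phi_{j+1}). \tag{14}$$

Put $\beta=\lambda m^2/K$. Adding the reductions from step 1 and from all rounds, and using (12)–(14),

$$(1+\beta)u_j\le u_{j+1}+\nu_j+m(T+1)L+m^2\delta L+m^2(\phi_j-\phi_{j+1}).$$

Multiply by $(1+\beta)^{-j-1}$ and sum over $j\ge0$. The $u_j$ are bounded, and the nonnegative differences $\phi_j-\phi_{j+1}$ have sum at most $L$. Hence

$$KL\le\sum_{j\ge0}\frac{\nu_j}{(1+\beta)^{j+1}}+KL\Big(\frac{T+1}{\lambda m}+\frac\delta\lambda+\frac{m^2}K\Big). \tag{15}$$

### C. Counting the Charged Reads

Condition on the value of $W$, and define the following for each cell $c$.

- $p_c$ is the probability that one retrieval reads $c$. By (2), it does not depend on the desired index.
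- $\pi_c$ is the probability that a batch reads $c$.
- $C_c$ is the number of retrievals that read $c$ in the first round of a batch in which $c$ is read, with $C_c=0$ if there is no such round. Its mean is $\bar C_c$.

A union bound gives $\pi_c\le m^2p_c$, and $C_c\le m$ gives $\bar C_c\le m\pi_c$. When $C_c\ge1$, the number $C_c-1$ is at most the number of pairs of retrievals that lie in a common round and both read $c$. Each such pair reads $c$ with probability $p_c^2$, by the independence noted in part A. Therefore

$$\bar C_c-\pi_c\le\min\{m\pi_c,\ m^3p_c^2\}.$$

Given $W$, the batches are independent and identically distributed. Writing $\mathbb E$ for the expectation over $W$, we have $\nu_j=\mathbb E\sum_c(1-\pi_c)^j\bar C_c$. It follows that

$$
\begin{aligned}
\sum_{j\ge0}\frac{\nu_j}{(1+\beta)^{j+1}}
&=\mathbb E\sum_c\frac{\bar C_c}{\beta+\pi_c}\\
&\overset{(a)}{\le}\mathbb E\sum_c\left(\frac{Kp_c}{\lambda+Kp_c}+\min\Big\{m,\frac{mKp_c^2}{\lambda}\Big\}\right)\\
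&\overset{(b)}{\le}KL\left(\frac{st}{\lambda s+t}+\frac{mt}{\sqrt{\lambda K}}\right).
\end{aligned} \tag{16}
$$

In $(a)$ we write $\bar C_c=\pi_c+(\bar C_c-\pi_c)$ and use the preceding bounds. For $(b)$, there are at most $sKL$ cells and $\mathbb E\sum_cp_c=tL$. The first term is then bounded by Jensen's inequality. The minimum is at most the geometric mean $mp_c\sqrt{K/\lambda}$.

Combining (15) and (16) gives

$$1\le\frac{st}{\lambda s+t}+\frac\delta\lambda+\frac{mt}{\sqrt{\lambda K}}+\frac{T+1}{\lambda m}+\frac{m^2}K.$$

Since $t\le T$, $\lambda\le1$ and $K^{1/4}\le m\le2K^{1/4}$, the last three terms have sum at most $(3T+5)K^{-1/4}/\lambda$. ∎

## References

[1] B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, "Private information retrieval," *J. ACM*, 1998.

[2] N. B. Shah, K. V. Rashmi, and K. Ramchandran, "One extra bit of download ensures perfectly private information retrieval," *Proc. ISIT*, 2014.

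[3] H. Sun and S. A. Jafar, "The capacity of private information retrieval," *IEEE Trans. Inf. Theory*, 2017.

[4] K. Banawan and S. Ulukus, "The capacity of private information retrieval from coded databases," *IEEE Trans. Inf. Theory*, 2018.

[5] M. A. Attia, D. Kumar, and R. Tandon, "The capacity of private information retrieval from uncoded storage constrained databases," arXiv:1805.04104.

[6] T. Guo, R. Zhou, and C. Tian, "New results on the storage-retrieval tradeoff in private information retrieval systems," arXiv:2008.00960.

[7] J. Zhu, Q. Yan, X. Tang, and Y. Miao, "Capacity-achieving private information retrieval schemes from uncoded storage constrained servers with low sub-packetization," arXiv:2102.08058.

[8] Y. Zhang, E. Yaakobi, T. Etzion, and M. Schwartz, "On the access complexity of PIR schemes," arXiv:1804.02692.

[9] V. Ramkumar, N. Raviv, and I. Tamo, "Access-redundancy tradeoffs in quantized linear computations," arXiv:2305.06101.

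[10] H. Sun and S. A. Jafar, "On the capacity of locally decodable codes," arXiv:1812.05566.

[11] J. Lavauzelle, "Private information retrieval from transversal designs," *IEEE Trans. Inf. Theory*, 2019.

[12] A. Beimel, Y. Ishai, and T. Malkin, "Reducing the servers' computation in private information retrieval: PIR with preprocessing," *Proc. CRYPTO*, 2000.

[13] A. Henzinger and S. Ragavan, "Two-server private information retrieval in sublinear time and quasilinear space," *Proc. EUROCRYPT*, 2026.

[14] A. Henzinger and S. Ragavan, "Doubly-efficient private information retrieval from modular forms," arXiv:2611.11859.

[15] J. Katz and L. Trevisan, "On the efficiency of local decoding procedures for error-correcting codes," *Proc. STOC*, 2000.

[16] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, 2014.

[17] Q. Yan, M. Cheng, X. Tang, and Q. Chen, "On the placement delivery array design for centralized coded caching scheme," *IEEE Trans. Inf. Theory*, 2017.

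[18] K. Wan, H. Sun, M. Ji, D. Tuninetti, and G. Caire, "On the optimal load-memory tradeoff of cache-aided scalar linear function retrieval," *IEEE Trans. Inf. Theory*, 2021.

[19] K. Wan and G. Caire, "On coded caching with private demands," *IEEE Trans. Inf. Theory*, 2021.

[20] I. Tamo, Z. Wang, and J. Bruck, "Zigzag codes: MDS array codes with optimal rebuilding," *IEEE Trans. Inf. Theory*, 2013.

[21] K. V. Rashmi, N. B. Shah, and K. Ramchandran, "A piggybacking design framework for read- and download-efficient distributed storage codes," *IEEE Trans. Inf. Theory*, 2017.

[22] E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld, and A. Samorodnitsky, "Monotonicity testing over general poset domains," *Proc. STOC*, 2002.

[23] A. Goel, M. Kapralov, and S. Khanna, "On the communication and streaming complexity of maximum bipartite matching," *Proc. SODA*, 2012.

[24] K. Shanmugam, A. M. Tulino, and A. G. Dimakis, "Coded caching with linear subpacketization is possible using Ruzsa–Szemerédi graphs," *Proc. ISIT*, 2017.

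[25] P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, "On the locality of codeword symbols," *IEEE Trans. Inf. Theory*, 2012.

[26] A. Fazeli, A. Vardy, and E. Yaakobi, "PIR with low storage overhead: Coding instead of replication," arXiv:1505.06241.

[27] K. Efremenko, "3-query locally decodable codes of subexponential length," *SIAM J. Comput.*, 2012.

[28] G. Lotti and F. Romani, "On the asymptotic complexity of rectangular matrix multiplication," *Theoret. Comput. Sci.*, 1983.
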